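\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathfrak A}
\newcommand{\B}{\mathfrak B}
\newcommand{\C}{\mathfrak C}
\newcommand{\G}{\mathfrak G}
\newcommand{\Seq}{\mathfrak S}
\newcommand{\I}{\mathcal I}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Sec}{\mathbf S}
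\newcommand{\D}{\mathbf D}
\newcommand{\K}{\mathbf K}
\newcommand{\Ch}{\mathbf{Ch}}
\newcommand{\R}{\mathrm R}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cHom}{\mathcal Hom}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tow}{\operatorname{Tow}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\coker}{\operatorname{CoKer}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\lmod}[1]{#1\text{-}\mathrm{Mod}}
\newcommand{\Ab}{\textup{(Ab.4$^*$)}}

\title{A necessary and sufficient condition for model approximation by towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chach\'olski, Neeman, Pitsch, and Scherer, and Virili, showed that towers of truncations give a model approximation for unbounded complexes if Roos' axiom \Ab-$k$ holds for some $k$. We replace this hypothesis by a necessary and sufficient condition, valid for any injective class in any bicomplete Abelian category. For localizations of modules over a Noetherian ring of countable Krull dimension, we deduce that Roos' axiom is necessary. Over any commutative Noetherian ring, towers give an approximation exactly when the corresponding local cohomological dimension is finite. In general our condition is strictly weaker than Roos' axiom, and it does not even force every Postnikov tower to come from a complex.
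\end{abstract}

\section{Introduction}

A \emph{model approximation}, in the sense of Chach\'olski and Scherer \cite{CS}, links a category with weak equivalences to a model category by an adjunction, in a way that suffices to construct the homotopy category and derived functors. Chach\'olski, Neeman, Pitsch, and Scherer \cite{CNPS} used this notion to interpret Spaltenstein's method \cite{Sp}, in which an unbounded complex is resolved by resolving its truncations and passing to the limit. To a bicomplete Abelian category $\A$ and an injective class $\I$ they attach a model category of towers and an adjunction
\begin{equation}\label{adj}
\Tow:\Ch(\A)\rightleftarrows\Tow(\A,\I):\lim .
\end{equation}
They prove that it is a model approximation if $\A$ satisfies, for some $k$, a relative form of Roos' axiom \Ab-$k$ \cite[Theorem 6.4]{CNPS}. This axiom \cite{Roos} asks that the derived functors of products vanish in degrees greater than $k$.

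\smallskip
Virili \cite{V} studied the case of a Grothendieck category $\C$ and a class $\I$ of injective objects. Such classes correspond to hereditary torsion theories $\tau=(\T,\F)$. His main result \cite[Theorem 4.15]{V}, which rests on a theorem of Hogadi and Xu \cite{HX}, says that towers over $\C/\T$ approximate $\Ch(\C)$ if $\C/\T$ is \Ab-$k$ for some $k$. He verifies this hypothesis when $\C/\T$ has finite Gabriel dimension and $\C$ is \Ab, stable, locally Noetherian, and has exact prime torsion theories \cite[Theorem 2.41]{V}. Roos' axiom is also the hypothesis under which Herbera, Pitsch, Saor\'in, and Virili \cite{HPSV} validate several explicit constructions of resolutions. On the negative side there are counterexamples: Neeman's representations of $\mathbb G_a$ in positive characteristic \cite{N}, and a localization of the modules over Nagata's ring \cite{CNPS,HPSV}. These results leave the following question, which sharpens \cite[Question 1.1(2)]{V}.

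\begin{question}\label{question}
In the above notation:
\begin{enumerate}[\rm (1)]
\item exactly when is \eqref{adj} a model approximation?
\item Is it necessary that $\C/\T$ be \Ab-$k$ for some $k$?
\end{enumerate}
\end{question}

We answer part (1) for all $\A$ and $\I$. Theorem \ref{main} states that \emph{the adjunction \eqref{adj} is a model approximation if and only if, for every sequence of objects $A_n$ with $\I$-resolutions $E_n$, the sequence
\[
\prod_{n\geq1}E_n^{n-1}\longrightarrow\prod_{n\geq1}E_n^{n}\longrightarrow\prod_{n\geq1}E_n^{n+1}
\]
is $\I$-exact.} We call this condition the \emph{diagonal axiom}. Equivalently, it is enough to test the complexes $\bigoplus_{n\geq1}A[n]$ with zero differential. For a Grothendieck category, this means that every complex is the homotopy limit of its truncations as soon as $\bigoplus_nA[n]\to\prod_nA[n]$ is invertible in the derived category for every object $A$ (Corollary \ref{main_loc}). The comparison of these two objects is how Neeman \cite{N} obtained his counterexample, and we show that there is no other obstruction.

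\smallskip
The answer to part (2) depends on $\C$. It is positive if $\C$ is \Ab\ and has a Noetherian generator with no uncountable well-ordered descending chain of sub-objects (Theorem \ref{converse}). So the converse of Virili's theorem holds for modules over any commutative Noetherian ring, and over any left Noetherian ring of countable Krull dimension. In the commutative case $\tau$ is given by a specialization closed set $V$ of prime ideals, and we determine the optimal $k$: \emph{the category $\C/\T$ is \Ab-$k$ if and only if the local cohomological dimension $\cd(V)$ is at most $k+1$, and towers give an approximation if and only if $\cd(V)<\infty$} (Theorem \ref{commutative}).

\smallskip
In general the answer to part (2) is negative, even for left Noetherian rings (Example \ref{ex_jat}). The same construction gives a ring, free of rank $7$ over $\Z$, for which towers fail (Example \ref{ex_Z}). Hence stability cannot be dropped from Virili's criterion in terms of Gabriel dimension. Finally, we construct a locally Noetherian Grothendieck category which satisfies the diagonal axiom and has a non-trivial Postnikov tower with exact limit (Theorem \ref{tower_example}). Its derived category is left complete in the sense of Neeman \cite{N}, but not in the sense of Lurie \cite[Section 1.2.1]{L}. Roos' axiom implies the stronger property, even when imposed only on countable products \cite{An}. That the two notions can differ for prestable $\infty$-categories is observed in \cite[Example 2.18]{CM}. The analogous question for $\infty$-topoi is raised in \cite[Warning 1.23]{H}, and we do not address it.

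\subsection*{Structure of the paper}
In Section \ref{sec_inj} we introduce the diagonal axiom and express it as the simultaneous effacement of countably many morphisms in a derived category. Section \ref{sec_approx} contains the main theorem. In Section \ref{sec_loc} we compare the diagonal axiom with Roos' axiom for localizations of Noetherian categories. The examples are in Section \ref{sec_ex}.

\subsection*{Notations and terminology}
Complexes are cochain complexes, $X[n]^i=X^{i+n}$, and objects are viewed as complexes concentrated in degree $0$. The truncation $X^{\geq -n}$ is the quotient complex $\coker(d^{-n-1})\to X^{-n+1}\to\cdots$ of $X$. We write $\cHom$ for the complex of morphisms, $\K$ and $\D$ for the homotopy and derived categories, and $\D^{\leq m}$ for the class of complexes that are exact in degrees $>m$. If $\D$ is not locally small, it is formed in a larger universe.

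Torsion theories are hereditary. For a torsion theory $\tau=(\T,\F)$ in a Grothendieck category $\C$, we denote by $\Q:\C\rightleftarrows\C/\T:\Sec$ the quotient and section functors. Thus $\Q$ is exact with kernel $\T$, and $\Q\Sec\cong\mathrm{id}$. The functor $\Sec$ identifies the injectives of $\C/\T$ with the class $\I_\tau$ of torsion free injectives of $\C$ \cite{G}. The class $\W_\tau$ of $\I_\tau$-quasi-isomorphisms consists of the maps that $\Q$ sends to quasi-isomorphisms \cite[Lemma 4.8]{V}.

\section{Injective classes and the diagonal axiom}\label{sec_inj}

\subsection{The axiom}
Let $\A$ be a bicomplete Abelian category and $\I$ a class of objects. A morphism $\phi$ is an \emph{$\I$-monomorphism} if $\Hom(\phi,W)$ is onto for all $W\in\I$. The class $\I$ is an \emph{injective class} if it is closed under products and summands and every object has an $\I$-monomorphism to a member of $\I$. We fix such a class.

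A complex $X$ is \emph{$\I$-exact in degree $i$} if $\Hom(X^{i+1},W)\to\Hom(X^i,W)\to\Hom(X^{i-1},W)$ is exact for all $W\in\I$. An \emph{$\I$-quasi-isomorphism} is a map whose cone is $\I$-exact in all degrees. An \emph{$\I$-resolution} of an object $A$ is an $\I$-quasi-isomorphism $A\to E$, where $E$ has terms in $\I$ and vanishes in negative degrees. Resolutions exist and are functorial up to homotopy. The following fact is immediate from the definitions.

\begin{remark}\label{tail}
If a complex $K$ has terms in $\I$ and is $\I$-exact in positive degrees, then, for $j\geq2$, its tail $K^j\to K^{j+1}\to\cdots$ is an $\I$-resolution of $\coker(K^{j-2}\to K^{j-1})$.
\end{remark}

\begin{definition}
The pair $(\A,\I)$ is \Ab-$k$ if every product of $\I$-resolutions is $\I$-exact in degrees $>k$. It is \emph{countably} \Ab-$k$ if this holds for countable products.

The pair $(\A,\I)$ satisfies the \emph{diagonal axiom} if, for every sequence of $\I$-resolutions $A_n\to E_n$ $(n\geq1)$, the complex $\prod_{n\geq1}E_n[n]$ is $\I$-exact in degree $0$.

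When $\A$ has enough injectives and $\I$ is the class of all of them, we omit $\I$. We write \Ab\ for \Ab-$0$.
\end{definition}

Each factor $E_n[n]$ is $\I$-exact in degree $0$, so finitely many factors can always be ignored.

\begin{lemma}\label{roos_implies}
If $(\A,\I)$ is countably \Ab-$k$ for some $k$, then it satisfies the diagonal axiom.
\end{lemma}
\begin{proof}
For $n\geq k+3$, the tail of $E_n$ starting at $E_n^{n-k-1}$ is an $\I$-resolution by Remark \ref{tail}, and it has $E_n^n$ in degree $k+1$. The product of these tails is $\I$-exact in degree $k+1$.
\end{proof}

\subsection{Reduction to ordinary injectives}
The absolute form of the diagonal axiom makes sense in any Abelian category with enough injectives in which countable products of injectives exist. We reduce to this case with Freyd's categories of finitely presented functors \cite{F}.

\begin{lemma}\label{freyd}
There are an Abelian category $\B$ with enough injectives and a right exact functor $h:\A\to\B$ such that:
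\begin{enumerate}[\rm (1)]
\item $h$ restricts to an equivalence between $\I$ and the class of injectives of $\B$;
\item $h$ sends products of members of $\I$ to products in $\B$;
\item a complex $X$ is $\I$-exact in degree $i$ if and only if $hX$ is exact in degree $i$;
\item if $(\A,\I)$ satisfies the diagonal axiom, then so does $\B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every morphism in $\I$ has a weak cokernel in $\I$, namely its cokernel followed by an $\I$-monomorphism into a member of $\I$. Hence the finitely presented additive functors from $\I$ to Abelian groups form an Abelian category, with kernels and cokernels computed pointwise \cite{F}. It has enough projectives, and these are the representable functors, as $\I$ is closed under summands. Let $\B$ be the opposite category and put $hA=\Hom_\A(A,-)|_\I$. This functor is finitely presented, by the first two terms of an $\I$-resolution of $A$.

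The right exactness of $h$ and properties (1) and (3) are now clear. By the Yoneda lemma $\Hom_\B(F,hW)=F(W)$ for $W\in\I$, and finitely presented functors commute with products. This gives (2).

For (4), take a sequence of injective resolutions in $\B$. By (1) and (3), they have the form $hK_n$, where $K_n$ has terms in $\I$ and is $\I$-exact in positive degrees. For $m\geq1$, let $E_m$ be the tail of $K_{m+2}$ starting at $K_{m+2}^2$. It is an $\I$-resolution by Remark \ref{tail}. The complexes $\prod_{m\geq1}E_m[m]$ and $\prod_{n\geq3}K_n[n]$ agree in degrees $-1,0,1$. So the latter is $\I$-exact in degree $0$, and we conclude by (2) and (3).
\end{proof}

\subsection{Simultaneous effacement}
A sequence of morphisms $y_n:U\to Y_n$ in $\D(\B)$, with $U\in\B$, is \emph{effaceable} if there is a single epimorphism $p:U'\to U$ in $\B$ such that $y_np=0$ for all $n$.

\begin{lemma}\label{efface}
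Let $\B$ be an Abelian category with enough injectives in which countable products of injectives exist. The following are equivalent:
\begin{enumerate}[\rm (1)]
\item $\B$ satisfies the diagonal axiom;
\item for all $U\in\B$, every sequence of classes $\xi_n\in\Ext^n(U,B_n)$, $n\geq1$, is effaceable;
\item for all $U\in\B$, every sequence of morphisms $y_n:U\to Y_n$ with $Y_n\in\D^{\leq-n}$, $n\geq1$, is effaceable.
\end{enumerate}
If $\B$ is a Grothendieck category, it is enough to check {\rm (2)} for $U$ in a set of generators.
\end{lemma}
\begin{proof}
(1)$\Leftrightarrow$(2). Let $E_n$ be an injective resolution of $B_n$ and $P=\prod_nE_n[n]$. Then $\Hom_\K(U,P)=\prod_n\Ext^n(U,B_n)$. A chain map $U\to P$ is a morphism $U\to Z^0(P)$. It becomes null-homotopic on some epimorphic cover of $U$ if and only if its image lies in $B^0(P)$; for the ``if'' part, pull back along $P^{-1}\to B^0(P)$. This proves the equivalence and the last assertion.

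(3)$\Rightarrow$(2). Take $Y_n=B_n[n]$.

(2)$\Rightarrow$(3). It suffices to show that any $y:U\to Y$ with $Y\in\D^{\leq-n}$ and $n\geq1$ factors through an object of the form $B[n]$. We may assume that $Y^i=0$ for $i>-n$. Write $y=gs^{-1}$, with chain maps $s:P\to U$ and $g:P\to Y$, where $s$ is a quasi-isomorphism. Then $g$ factors through the quotient complex $\cdots\to P^{-n-1}\to P^{-n}\to0$ of $P$. Since $P$ is exact in negative degrees, this quotient is quasi-isomorphic to $B[n]$, where $B=\coker(P^{-n-1}\to P^{-n})$.
\end{proof}

\begin{corollary}\label{finite_pd}
Suppose that a Grothendieck category has a set of generators $U$ with $\Ext^n(U,-)=0$ for large $n$, where the bound may depend on $U$. Then it satisfies the diagonal axiom.
\end{corollary}
\begin{proof}
For such a $U$, only finitely many of the classes $\xi_n$ are non-zero. Each is killed by an epimorphism onto $U$, and the fibre product of these epimorphisms kills them all.
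\end{proof}

\section{Model approximation}\label{sec_approx}

\subsection{Towers}
Let $(\mathfrak N,\W)$ be a category with weak equivalences and $\mathfrak M$ a model category. Functors $l:\mathfrak N\rightleftarrows\mathfrak M:r$ form a \emph{model approximation} if:
\begin{enumerate}[\rm ({MA.}1)]
\item $l$ is left adjoint to $r$;
\item $l$ preserves weak equivalences;
\item $r$ sends weak equivalences between fibrant objects to $\W$;
\item for every weak equivalence $lX\to Y$ with $Y$ fibrant, the adjoint map $X\to rY$ is in $\W$.
\end{enumerate}
We say that $X$ is \emph{approximated} if (MA.4) holds for this $X$.

We use the following facts from \cite{CNPS}. An object of $\Tow(\A,\I)$ is a sequence of complexes $T_n$ $(n\geq0)$, with $T_n$ zero in degrees $<-n$, together with chain maps $t_n:T_{n+1}\to T_n$. These towers form a model category whose weak equivalences are the levelwise $\I$-quasi-isomorphisms. A tower is fibrant if and only if all the $T_n$ have terms in $\I$ and all the $t_n$ are degreewise split epimorphisms. With $\Tow(X)=(X^{\geq-n})_n$, and with the $\I$-quasi-isomorphisms as weak equivalences in $\Ch(\A)$, the functors \eqref{adj} always satisfy (MA.1)--(MA.3).

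\subsection{The main theorem}
The next proposition is the main step. Its proof does not assume that $X$ has a dg-injective resolution, which need not be known outside Grothendieck categories.

\begin{proposition}\label{limit}
Let $\B$ be as in Lemma \ref{efface} and assume that it satisfies the diagonal axiom. Let $(T_n,t_n)$ be a tower of bounded below complexes of injectives whose transition maps are degreewise split epimorphisms. Let $f_n:X\to T_n$ be chain maps with $t_nf_{n+1}=f_n$. Assume that, for every $j$, we have $\cone(f_n)\in\D^{\leq j}$ for all large $n$. Then the induced map $f:X\to L=\lim T_n$ is a quasi-isomorphism.
\end{proposition}
\begin{proof}
The limit exists because, in each degree, it is a countable product of injectives. The hypotheses are invariant under shift, so it is enough to consider $H^0(f)$. Passing to a subtower, we may assume that $n$ runs over the positive integers and that $C_n=\cone(f_n)\in\D^{\leq-n-1}$. Then both $C_n$ and $C_n[-1]$ belong to $\D^{\leq-n}$. As $H^0(f_1)$ is invertible, $H^0(f)$ is a monomorphism.

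For $U\in\B$, the complex $\cHom(U,L)$ is the limit of the tower of surjections $\cHom(U,T_n)$. This gives the Milnor sequence, natural in $U$:
\begin{equation}\label{milnor}
0\to{\lim_n}^1\Hom_\K(U,T_n[-1])\to\Hom_\K(U,L)\to\lim_n\Hom_\K(U,T_n)\to0 .
\end{equation}
Moreover $\Hom_\K(U,T_n[i])=\Hom_\D(U,T_n[i])$ for all $i$.

Let $z:U\to L$ be a chain map. By \emph{refining} we mean replacing $U$ by the source of an epimorphism $U'\to U$, and composing all maps out of $U$ with it. We claim that, after finitely many refinements, $z$ is homotopic to $fx$ for some chain map $x:U\to X$. Applied to the inclusion $Z^0(L)\to L$, the claim shows that $H^0(f)$ is an epimorphism. Denote by $z_n:U\to T_n$ the components of $z$.

\smallskip\noindent
\emph{Step 1: lifting the components.} By Lemma \ref{efface}, the composites $U\to T_n\to C_n$ are effaceable. After refining, we therefore have $z_n=f_nx_n$ with $x_n\in\Hom_\D(U,X)$, for all $n$.

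\smallskip\noindent
\emph{Step 2: making the lifts agree.} We have $f_n(x_{n+1}-x_n)=t_nz_{n+1}-z_n=0$, so $x_{n+1}-x_n$ factors through $C_n[-1]$. By Lemma \ref{efface} we can refine so that all the $x_n$ equal one morphism $x$. Write $x=gs^{-1}$, with a quasi-isomorphism $s:P\to U$ and a chain map $g:P\to X$. Refining along the epimorphism $Z^0(P)\to U$ induced by $s$, we may assume that $x$ is a chain map. Now all the components of $z-fx$ are null-homotopic.

\smallskip\noindent
\emph{Step 3: killing the $\lim^1$-class.} By \eqref{milnor}, $z-fx$ is the class of a sequence $y_n\in\Hom_\D(U,T_n[-1])$. The composites $U\to T_n[-1]\to C_n[-1]$ are effaceable. After refining, we have $y_n=f_n[-1]w_n$ with $w_n\in\Hom_\D(U,X[-1])$, for all $n$. Put
\[
u_n=-f_n[-1](w_1+\dots+w_{n-1})\in\Hom_\D(U,T_n[-1]).
\]
Then $y_n=u_n-t_n[-1]u_{n+1}$, so the class of $(y_n)$ in $\lim^1$ is zero. Hence $z$ is homotopic to $fx$.
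\end{proof}

We can now answer part (1) of Question \ref{question}.

\begin{theorem}\label{main}
Let $\I$ be an injective class in a bicomplete Abelian category $\A$. The following are equivalent:
\begin{enumerate}[\rm (1)]
\item $\Tow:\Ch(\A)\rightleftarrows\Tow(\A,\I):\lim$ is a model approximation;
\item for every $A\in\A$, the complex $\bigoplus_{n\geq1}A[n]$ with zero differential is approximated;
\item $(\A,\I)$ satisfies the diagonal axiom.
\end{enumerate}
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2) is trivial.

(2)$\Rightarrow$(3). Let $A_n\to E_n$ be $\I$-resolutions. Put $A=\bigoplus_nA_n$ and choose an $\I$-resolution $A\to E$. The complexes $T_n=\bigoplus_{m=1}^nE[m]$, with the projections, form a fibrant replacement of the tower of $X=\bigoplus_{m\geq1}A[m]$. So $X\to\prod_{m\geq1}E[m]$ is an $\I$-quasi-isomorphism. Since $X^0=0$, the product is $\I$-exact in degree $0$. As $A_n$ is a retract of $A$, the complex $E_n$ is a retract of $E$ up to homotopy. Hence $\prod_nE_n[n]$ is a retract of $\prod_nE[n]$ up to homotopy, and it is also $\I$-exact in degree $0$.

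(3)$\Rightarrow$(1). Let $\Tow(X)\to T$ be a weak equivalence with $T$ fibrant, and apply the functor $h:\A\to\B$ of Lemma \ref{freyd}. Being right exact, $h$ commutes with truncations. So $(hX)^{\geq-n}\to hT_n$ is a quasi-isomorphism, and the cone of $hX\to hT_n$ lies in $\D^{\leq-n-2}$. In each degree, the tower $T$ is the tower of finite partial products of a sequence of members of $\I$. Therefore $h(\lim T)=\lim hT$. Since $\B$ satisfies the diagonal axiom, Proposition \ref{limit} shows that $hX\to h(\lim T)$ is a quasi-isomorphism. This means that $X\to\lim T$ is an $\I$-quasi-isomorphism.
\end{proof}

Together with Lemma \ref{roos_implies}, the theorem recovers \cite[Theorem 6.4]{CNPS}. In the setting of \cite[Theorem 4.15]{V} it takes the following form.

\begin{corollary}\label{main_loc}
Let $\tau=(\T,\F)$ be a torsion theory in a Grothendieck category $\C$. The following are equivalent:
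\begin{enumerate}[\rm (1)]
\item $\Tow\circ\Q:(\Ch(\C),\W_\tau)\rightleftarrows\Tow(\C/\T):\Sec\circ\lim$ is a model approximation;
\item $\Tow:(\Ch(\C),\W_\tau)\rightleftarrows\Tow(\C,\I_\tau):\lim$ is a model approximation;
\item $\C/\T$ satisfies the diagonal axiom;
\item for every complex $X$, the canonical map $X\to\operatorname{holim}X^{\geq-n}$ is invertible in $\D(\C/\T)$;
\item for every $A\in\C/\T$, the canonical map $\bigoplus_{n\geq1}A[n]\to\prod_{n\geq1}A[n]$ is invertible in $\D(\C/\T)$.
\end{enumerate}
\end{corollary}
\begin{proof}
The limit of a fibrant tower over $\C/\T$ computes its homotopy limit. So (3), (4) and (5) are equivalent by Theorem \ref{main}, applied to $\C/\T$ and its injectives.

Recall that $\W_\tau$ is the preimage under $\Q$ of the quasi-isomorphisms and that $\Q\Sec\cong\mathrm{id}$. It follows that the adjunction in (1) satisfies (MA.1)--(MA.3). It also follows that a map $X\to\Sec\lim T$ is in $\W_\tau$ exactly when its adjoint $\Q X\to\lim T$ is a quasi-isomorphism. Every complex over $\C/\T$ has the form $\Q X$, so (1) is equivalent to (4).

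Finally, the $\I_\tau$-resolutions of $A\in\C$ are the images under $\Sec$ of the injective resolutions of $\Q A$. The functor $\Sec$ preserves products, and a complex is $\I_\tau$-exact in a given degree if and only if its image under $\Q$ is exact there. So (3) is the diagonal axiom for $(\C,\I_\tau)$, which is equivalent to (2) by Theorem \ref{main}.
\end{proof}

When these conditions hold, we say that \emph{towers approximate} $(\Ch(\C),\W_\tau)$.

\section{Exactness of products in Noetherian localizations}\label{sec_loc}

In this section $\C$ is an \Ab\ Grothendieck category and $\tau=(\T,\F)$ is a torsion theory in $\C$. For $n\geq1$, let $\HH_n$ be the class of objects of $\C$ isomorphic to $\R^n\Sec(A)$ for some $A\in\C/\T$. The computation of derived products in the next lemma appears in the proof of \cite[Theorem 2.41]{V}; see also \cite[Proposition 2.3]{ZD}.

\begin{lemma}\label{products}
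In the above notation:
\begin{enumerate}[\rm (1)]
\item $\HH_n$ is closed under finite direct sums, and $\HH_{n+1}\subseteq\HH_n\subseteq\T$;
\item $\C/\T$ is \Ab-$k$ if and only if every product of members of $\HH_{k+1}$ belongs to $\T$;
\item $\C/\T$ satisfies the diagonal axiom if and only if $\prod_{n\geq1}H_n\in\T$ for all choices of $H_n\in\HH_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from additivity, dimension shifting, and $\Q\Sec\cong\mathrm{id}$. For a family of complexes $Y_i$ over $\C/\T$ we have $\prod_iY_i\cong\Q(\prod_i\Sec Y_i)$. Since $\Q$ and the products of $\C$ are exact,
\[
H^j\Big(\prod_iY_i\Big)\cong\Q\Big(\prod_iH^j(\Sec Y_i)\Big).
\]
Taking the $Y_i$ to be injective resolutions gives (2), in view of (1). Taking shifted resolutions gives (3).
\end{proof}

\subsection{Necessity of Roos' axiom}
An object has \emph{countable descending chains} if it has no strictly descending chain of sub-objects indexed by $\omega_1$. Krull dimension is understood as in \cite{GR}: the zero object has dimension $-1$, and $X$ has dimension $\leq\alpha$ if, in any descending sequence of sub-objects of $X$, almost all factors have dimension $<\alpha$. The following facts are known, the second being due to Bass \cite{B}. We include short proofs.

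\begin{lemma}\label{chains}
Objects of countable Krull dimension have countable descending chains. So does every commutative Noetherian ring, viewed as a module over itself.
\end{lemma}
\begin{proof}
For each countable $\alpha\geq-1$ we find a countable ordinal $\lambda_\alpha$ such that no object of dimension $\leq\alpha$ has a strictly descending chain $(X_\gamma)_{\gamma\leq\lambda_\alpha}$. Take $\lambda_{-1}=1$. For $\alpha\geq0$, take $\lambda_\alpha=\lambda\omega$, where $\lambda=\sup_{\beta<\alpha}\lambda_\beta$. Indeed, in a chain of this length none of the factors $X_{\lambda n}/X_{\lambda(n+1)}$ has dimension $<\alpha$.

For a commutative Noetherian ring $R$, we may assume by Noetherian induction that all proper quotients of $R$ have the property. The property passes to extensions, so we may also assume that $R$ is a domain. Let $(I_\gamma)_{\gamma<\omega_1}$ be a strictly descending chain of ideals, necessarily non-zero. Attach to $I_\gamma$ the finite list, with multiplicities, of the heights of its minimal primes. Uncountably many $I_\gamma$ have the same list. Two ideals $I\supseteq I'$ with the same list have the same minimal primes: this follows by induction on the height, since each minimal prime of $I$ contains one of $I'$. So uncountably many $I_\gamma$ have the same radical. Choose $x\neq0$ in this radical. Some power $x^n$ lies in uncountably many $I_\gamma$, hence in all of them. This contradicts the assumption on $R/(x^n)$.
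\end{proof}

\begin{theorem}\label{converse}
Let $\C$ be an \Ab\ Grothendieck category with a Noetherian generator $U$ that has countable descending chains, and let $\tau=(\T,\F)$ be a torsion theory. Then towers approximate $(\Ch(\C),\W_\tau)$ if and only if $\C/\T$ is \Ab-$k$ for some $k$.

This applies to $\C=\lmod R$ if $R$ is commutative Noetherian, or left Noetherian of countable Krull dimension.
\end{theorem}
\begin{proof}
By Corollary \ref{main_loc} and Lemmas \ref{roos_implies} and \ref{chains}, we only have to derive \Ab-$k$, for some $k$, from the diagonal axiom.

Let $\KK_n$ be the set of kernels of morphisms from $U$ to members of $\HH_n$. It is closed under finite intersections. For $\kappa=(K_n)_n\in\prod_n\KK_n$, the sub-objects $\bigcap_{n\geq m}K_n$ increase with $m$. As $U$ is Noetherian, they stabilize to a sub-object $N(\kappa)$. The quotient $U/\bigcap_{n\geq1}K_n$ embeds in a product $\prod_nH_n$ with $H_n\in\HH_n$. Hence $U/N(\kappa)\in\T$, by Lemma \ref{products}(3).

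Given countably many sequences $\kappa^i=(K^i_n)_n$, $i\geq1$, the sequence $\kappa$ with terms $K_n=\bigcap_{i\leq n}K_n^i$ satisfies $N(\kappa)\leq N(\kappa^i)$ for all $i$. So every countable subset of the family $\{N(\kappa)\}_\kappa$ has a lower bound in the family. If the family had no least element, every countable subset would have a strict lower bound, and recursion would give a strictly descending $\omega_1$-chain. Thus there is a least element $N$, and $U/N\in\T$.

We claim that, for some $n$, all members of $\KK_n$ contain $N$. Otherwise choose, for each $n$, some $K_n\in\KK_n$ that does not contain $N$. For $\kappa=(K_n)_n$ and large $m$ we get $N\leq N(\kappa)\leq K_m$, a contradiction.

For such an $n$, every morphism from $U$ to a product of members of $\HH_n$ factors through $U/N\in\T$. Since $U$ is a generator, every such product belongs to $\T$. By Lemma \ref{products}(2), $\C/\T$ is \Ab-$(n-1)$.
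\end{proof}

\subsection{Commutative rings}
Let $R$ be a commutative Noetherian ring. Each torsion class in $\lmod R$ consists of the modules supported in some specialization closed set $V\subseteq\operatorname{Spec}R$, and it is closed under injective envelopes \cite{G}. Let $H^n_V$ be the right derived functors of the torsion functor, and put $\cd(V)=\sup\{n:H^n_V\neq0\}$, as in \cite{M}.

\begin{theorem}\label{commutative}
Let $R$ be a commutative Noetherian ring, let $\C=\lmod R$, and let $\tau=(\T,\F)$ be the torsion theory given by $V$.
\begin{enumerate}[\rm (1)]
\item For $k\geq0$, the category $\C/\T$ is \Ab-$k$ if and only if $\cd(V)\leq k+1$.
\item Towers approximate $(\Ch(\C),\W_\tau)$ if and only if $\cd(V)<\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (2) follows from part (1) and Theorem \ref{converse}. To prove (1), consider the $R$-linear functors $L^n=\R^n\Sec\circ\Q$. Every injective module $E$ is the direct sum of its torsion part and the torsion free injective $\Sec\Q E$. Applying this to an injective resolution gives $L^n\cong H_V^{n+1}$ for $n\geq1$. So $\cd(V)\leq k+1$ means that $L^n=0$ for all $n>k$. By Lemma \ref{products}(2), this implies \Ab-$k$.

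Conversely, assume \Ab-$k$. Let $I$ be the intersection of the annihilators of all elements of all modules in $\HH_{k+1}$. Then $R/I$ embeds in a product of members of $\HH_{k+1}$, so $R/I\in\T$. Moreover $IL^n(M)=0$ for all modules $M$ and all $n>k$. Write $I=(x_1,\dots,x_r)$ with $r\geq1$.

If some $x_i$ acts bijectively on $M$, it acts both bijectively and as zero on $L^n(M)$ for $n>k$. So these modules vanish. For any $M$, the complex
\[
0\to M\to\bigoplus_iM_{x_i}\to\bigoplus_{i<j}M_{x_ix_j}\to\cdots\to M_{x_1\cdots x_r}\to0
\]
has cohomology supported in $V(I)\subseteq V$, so it becomes exact under $\Q$. Dimension shifting along it gives $L^n(M)=0$ for $n\geq k+r$.

Suppose that $L^c\neq0$ for some $c>k$, and take the largest such $c$. Then $\R^c\Sec$ is right exact. For any $M$, the map $(x_1,\dots,x_r):M^r\to M$ has torsion cokernel $M/IM$. It therefore induces a surjection $L^c(M)^r\to L^c(M)$. The image of this map is $IL^c(M)=0$. So $L^c=0$, a contradiction.
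\end{proof}

For closed $V$ and $k=0$, part (1) also follows from Kanda's theorem \cite{K} on exactness of products of quasi-coherent sheaves. If $R$ is local of dimension $d\geq1$ and $V$ is the closed point, the least admissible $k$ is $d-1$, whereas \cite[Theorem 2.41]{V} gives $d$.

In the next corollary, the ``if'' part is proved in \cite{CNPS}. The converse is stated in the introduction of \cite{V}, and \cite{CNPS} establishes the failure for Nagata's ring.

\begin{corollary}
Let $R$ be a commutative Noetherian ring. Towers approximate $(\Ch(\lmod R),\W_\tau)$ for all $\tau$ if and only if $\dim R<\infty$.
\end{corollary}
\begin{proof}
We use Grothendieck's vanishing and non-vanishing theorems \cite[Chapter 6]{BS}. As $H^n_V$ is a direct limit of local cohomology functors of ideals, $\cd(V)\leq\dim R$ for every $V$. If $V$ is the set of maximal ideals, then $H^n_V=\bigoplus_{\mathfrak m}H^n_{\mathfrak m}$, and $H^n_{\mathfrak m}(R)\neq0$ when $n$ is the height of $\mathfrak m$. So $\cd(V)=\dim R$ for this $V$.
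\end{proof}

\section{Examples}\label{sec_ex}

\subsection{Non-commutative Noetherian rings}
Let $D$ be a left Noetherian domain. Let $\Lambda$ be the path algebra over $D$ of the cyclic quiver with three vertices and arrows $a,b,c$, modulo the relations $ba=0$ and $ac=0$. Thus a left $\Lambda$-module is a diagram of left $D$-modules
\[
M_1\xrightarrow{\ a\ }M_2\xrightarrow{\ b\ }M_3\xrightarrow{\ c\ }M_1\qquad\text{with}\quad ba=0,\quad ac=0 .
\]
The ring $\Lambda$ is free over $D$ on $e_1,e_2,e_3,a,b,c,cb$, so it is left Noetherian. Put $\C=\lmod\Lambda$. Let $\T$ be the class of modules $(0,0,N)$ with $N$ a torsion $D$-module. This is a torsion class, since $D$ is a left Ore domain.

\begin{proposition}\label{cyclic}
The category $\C/\T$ satisfies the diagonal axiom if and only if countable intersections of non-zero left ideals of $D$ are non-zero. It is \Ab-$k$ for some $k$ if and only if the intersection of all non-zero left ideals of $D$ is non-zero.
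\end{proposition}
\begin{proof}
The two conditions on $D$ say that $\T$ is closed under countable products and under all products, respectively. By Lemma \ref{products}, it is therefore enough to show that $\HH_n=\T$ for all $n\geq1$.

The evaluation $M\mapsto M_i$ is exact and has an exact right adjoint $I_i$, given by
\[
I_1N=(N,N,N),\ b=c=1;\qquad I_2N=(N,N,0),\ a=1;\qquad I_3N=(0,N,N),\ b=1,
\]
where the remaining arrows act as zero. If $J$ is an injective $D$-module, then $I_1J$ and $I_2J$ are injective and torsion free. Let $u:I_1N\to I_2N$ be the identity at vertex $2$ and zero elsewhere. Let $v:I_2N\to I_1N$ be the identity at vertex $1$ and zero elsewhere. The complex
\[
C(N):\quad I_1N\xrightarrow{u}I_2N\xrightarrow{v}I_1N\xrightarrow{u}I_2N\xrightarrow{v}\cdots,
\]
starting in degree $0$, is exact in odd degrees and has $H^{2j}C(N)=(0,0,N)$ for $j\geq1$.

Now let $N$ be a torsion module with injective resolution $J^\bullet$. The total complex of $C(J^\bullet)$ consists of torsion free injectives and is quasi-isomorphic to $C(N)$. Its cohomology in positive degrees lies in $\T$. So it is the image under $\Sec$ of an injective resolution in $\C/\T$. Hence $(0,0,N)\in\HH_{2j}$ for all $j\geq1$, and we conclude by Lemma \ref{products}(1).
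\end{proof}

\begin{example}\label{ex_Z}
Take $D=\Z$. By Proposition \ref{cyclic} and Corollary \ref{main_loc}, towers do not approximate $(\Ch(\C),\W_\tau)$. Yet $\C$ is \Ab\ and locally Noetherian, and its Gabriel dimension is one, as $\Lambda$ is a finitely generated Abelian group.

Moreover, all prime torsion theories of $\C$ are exact. That is, each torsion theory cogenerated by an indecomposable injective has an exact section functor. Indeed, a non-zero $\Lambda$-module contains a copy of $\Z$ or $\Z/p$ concentrated at one vertex. So the indecomposable injectives are the modules $I_i\mathbb Q$ and $I_i\Z(p^\infty)$. The corresponding quotient functors are $M\mapsto M_i\otimes\mathbb Q$ and $M\mapsto M_i\otimes\Z_{(p)}$. Their right adjoints are restrictions of $I_i$, which is exact and fully faithful.

Thus stability cannot be omitted from \cite[Theorem 2.41 and Corollary 4.16]{V}. Likewise, the theorem of \cite{CNPS} on rings of finite Krull dimension does not extend to non-commutative Noetherian rings.
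\end{example}

\begin{example}\label{ex_jat}
Jategaonkar \cite{J} constructed local principal left ideal domains whose left ideals are well-ordered by reverse inclusion. Among them is a domain $D$ whose non-zero left ideals form a chain of type $\omega_1$. Countable intersections of these ideals are non-zero, while the intersection of all of them is zero. So towers approximate $(\Ch(\C),\W_\tau)$, although $\C/\T$ is not \Ab-$k$ for any $k$. The chain condition in Theorem \ref{converse} therefore cannot be omitted.
\end{example}

\subsection{A Postnikov tower that comes from no complex}
In Example \ref{ex_jat}, countable products in $\C/\T$ are exact. We now show that the diagonal axiom is also strictly weaker than the countable form of Roos' axiom.

\begin{theorem}\label{tower_example}
There is a locally Noetherian Grothendieck category $\G$ such that:
\begin{enumerate}[\rm (1)]
\item $\G$ satisfies the diagonal axiom;
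\item there is a fibrant tower $T$ over $\G$ such that each $T_{n+1}^{\geq-n}\to T_n$ is a quasi-isomorphism and $H^0(T_n)\neq0$, but $\lim T$ is exact;
\item $\G$ is not countably \Ab-$k$ for any $k$.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix a field $\Bbbk$. For $n\geq0$ put $R_n=\Bbbk[s_1,\dots,s_n]$, and identify $R_n$ with $R_{n+1}/(s_{n+1})$. Let $\Seq$ be the category of sequences $M_0\to M_1\to\cdots$, where $M_n$ is an $R_n$-module and $M_n\to M_{n+1}$ is $R_{n+1}$-linear. It is a Grothendieck category with exact products.

For $m\geq n$, let $P_{n,m}$ be the sequence that is zero before place $m$ and equals $R_n$, with identity maps, from place $m$ on. The objects $P_n=P_{n,n}$ satisfy $\Hom(P_n,M)=M_n$, so they form a set of projective generators. They are Noetherian, because the sub-objects of $P_n$ correspond to the graded ideals of a polynomial ring in one variable over $R_n$. The evaluation $M\mapsto M_n$ has a right adjoint $I_n$, with $(I_nJ)_m=\Hom_{R_n}(R_m,J)$ for $m\leq n$ and $(I_nJ)_m=0$ for $m>n$.

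Let $\G\subseteq\Seq$ be the torsion class of those sequences in which every element is eventually sent to zero, and let $\Gamma:\Seq\to\G$ be the torsion functor. The category $\G$ is generated by the Noetherian objects $U_{n,m}=P_n/P_{n,m}$, $m>n$.

\smallskip\noindent
(1) Any $M\in\G$ embeds in $\bigoplus_nI_nE(M_n)$, where $E(M_n)$ is the injective envelope of $M_n$ over $R_n$. This sum lies in $\G$, and it is injective in $\Seq$ because $\Seq$ is locally Noetherian. So $M$ has an injective resolution in $\Seq$ with terms in $\G$. Consequently, $\Ext$-groups between objects of $\G$ are the same in $\G$ and in $\Seq$, and $\R^i\Gamma(M)=0$ for $i>0$. The Koszul complex on $s_{n+1},\dots,s_m$ gives a finite resolution of $P_{n,m}$ by finite sums of copies of $P_m$. Hence $U_{n,m}$ has finite projective dimension in $\Seq$, and Corollary \ref{finite_pd} applies to $\G$.

\smallskip\noindent
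(2) Let $Y_n$ be an injective resolution of the $R_n$-module $R_n$, shifted so that its cohomology is in degree $-n$. The module $\Ext^i_{R_{n+1}}(R_n,R_{n+1})$ is $R_n$ for $i=1$ and zero otherwise. So $\Hom_{R_{n+1}}(R_n,Y_{n+1})$ is a bounded below complex of injective $R_n$-modules whose only cohomology is $R_n$, in degree $-n$. Choose homotopy equivalences
\[
Y_n\longrightarrow\Hom_{R_{n+1}}(R_n,Y_{n+1})\subseteq Y_{n+1}.
\]
They make $Y=(Y_n)_n$ into a complex over $\Seq$. For $n\geq0$, the object $H^{-n}(Y)$ is $R_n$ concentrated at place $n$, and $H^i(Y)=0$ for $i>0$. All these objects lie in $\G$.

By induction on $m$, the maps $Y_n\to\Hom_{R_m}(R_n,Y_m)$ are homotopy equivalences for all $m>n$. The source computes $\R\!\Hom_\Seq(P_n,Y)$. The target computes $\R\!\Hom_\Seq(P_{n,m},Y)$, by the Koszul resolution and because $Y_m$ is a bounded below complex of injectives. The map between them is the one induced by $P_{n,m}\subseteq P_n$. Therefore
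\begin{equation}\label{orthogonal}
\R\!\Hom_\Seq(U_{n,m},Y)=0\qquad\text{for all }m>n .
\end{equation}

Choose a fibrant replacement $\Tow(Y)\to T'$ over $\Seq$. The complex $\lim T'$ is dg-injective, being the limit of a degreewise split tower of bounded below complexes of injectives \cite{Sp}. It is quasi-isomorphic to $Y$, by Theorem \ref{main} and the exactness of products in $\Seq$. Put $T_n=\Gamma T'_n$. This is a fibrant tower over $\G$. The inclusion $T_n\to T'_n$ is a quasi-isomorphism, because $T_n'$ is a bounded below complex of injectives whose cohomology objects lie in $\G$ and are $\Gamma$-acyclic. So $T_{n+1}^{\geq-n}\to T_n$ is a quasi-isomorphism and $H^0(T_n)\cong H^0(Y)\neq0$.

For each generator $U=U_{n,m}$ of $\G$ we have
\[
\cHom_\G(U,\lim T)=\lim_j\cHom_\G(U,T_j)=\lim_j\cHom_\Seq(U,T'_j)=\cHom_\Seq(U,\lim T'),
\]
and this complex is exact by \eqref{orthogonal}. Thus every morphism from a generator to the cocycles of $\lim T$ lands in the coboundaries. Hence $\lim T$ is exact.

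\smallskip\noindent
(3) Suppose that $\G$ is countably \Ab-$k$, and put $n=k+2$. For $m\geq n$, the kernel $K_m$ of $T_m\to T_n$ is a complex of injectives that is exact in degrees $\geq-n$. Its tail starting in degree $-n$ is a shifted injective resolution. So $\prod_mK_m$ is exact in degrees $>k-n=-2$. The degreewise split sequence
\[
0\to\lim_mK_m\to\prod_mK_m\to\prod_mK_m\to0
\]
shows that $\lim_mK_m$ is exact in degrees $\geq0$. This limit is the kernel of the degreewise split epimorphism $\lim T\to T_n$. Hence $H^0(\lim T)\cong H^0(T_n)\neq0$, contradicting (2).
\end{proof}

By (1) and Corollary \ref{main_loc}, every complex over $\G$ is the homotopy limit of its truncations. The tower in (2) is then not weakly equivalent to $\Tow(X)$ for any complex $X$, since such an $X$ would be exact and have $H^0(X)\neq0$. So $\D(\G)$ is left complete in Neeman's sense but not in Lurie's. In particular, no hypothesis that implies left completeness in Lurie's sense can be necessary for approximation by towers.

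\begin{remark}
Two questions about special classes of categories are not settled here. We do not know whether exactness of the prime torsion theories can be omitted from \cite[Theorem 2.41]{V} when stability is kept. Nor do we know whether, for localizations of modules over an arbitrary left Noetherian ring, the diagonal axiom implies that countable products satisfy \Ab-$k$ for some $k$.
\end{remark}

\end{document}
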